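\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title{Sharp Fujita Bounds for Surfaces in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20, Secondary 14G17}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cE{{\mathcal{E}}}
\newcommand\cI{{\mathcal{I}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\bP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\wt[1]{\widetilde{#1}}
\newcommand\step[2]{\medskip\noindent\textup{(Step #1)} (#2)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
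\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface in positive characteristic with a pencil of arithmetic genus $g$, and let $A$ be ample. We prove that $K_X+tA$ is $d$-very ample if $t\geq d+3$ and $t(t-d-1)>2g(d+1)$. The case $g=1$, $d\leq 1$ contains Fujita's conjecture for quasi-elliptic surfaces. In every positive characteristic and for every $d$, the bound is sharp for infinitely many $g$. For every $t\geq 3$ we also find the least genus for which $K_X+tA$ can have a base point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $X$ be a smooth projective variety over an algebraically closed field. A line bundle on $X$ is \emph{$d$-very ample} if its global sections surject onto its restriction to every finite subscheme of length at most $d+1$. For $d=0$ this means base point free, and for $d=1$ it means very ample. Fujita \cite{Fuj} predicted when adjoint bundles have these two properties.

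\begin{conj}[Fujita]
If $A$ is ample on $X$, then $K_X+tA$ is base point free for $t\geq \dim X+1$ and very ample for $t\geq \dim X+2$.
\end{conj}

For complex surfaces this is a theorem of Reider \cite{Rei}, and the criterion of Beltrametti and Sommese \cite{BS} shows that $K_X+tA$ is $d$-very ample for $t\geq d+3$. In characteristic $p>0$, Shepherd-Barron \cite{SB} and Terakawa \cite{Ter} obtained the same results for surfaces that are neither quasi-elliptic nor of general type. Fujita's conjecture for quasi-elliptic surfaces is the main theorem of Chen \cite{Chen}, which improves bounds of Di Cerbo and Fanelli \cite{DCF}. Zhang \cite{Zh1} later gave a Reider-type criterion for $d$-very ampleness on these surfaces. For surfaces of general type there are criteria involving the volume and $\chi(\cO_X)$ \cite{Nak,Ter,DCF} (see also \cite{Kos,YZ}), or requiring $tA$ to have many sections \cite{Eno}. Some dependence on $X$ is necessary: Gu, Zhang and Zhang \cite{GZZ} showed that no fixed $t$ makes $K_X+tA$ base point free on all surfaces.

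We show that the quasi-elliptic theorem is the genus one case of a sharp bound valid on all surfaces. A \emph{pencil of genus $g$} on $X$ is a fibration, on some blow-up of $X$, whose fibers have arithmetic genus $g$ (Definition~\ref{pencil}). Every surface has pencils, and their least genus is a birational invariant.

\begin{thm}[=Theorem~\ref{main}]\label{intro_main}
Let $X$ be a smooth projective surface in characteristic $p>0$ with a pencil of genus $g$. Let $d\geq 0$ and $t\geq d+3$ be integers such that
\[t(t-d-1)>2g(d+1)\qquad\text{or}\qquad (p-1)\bigl(t-2\sqrt{d+1}\bigr)\geq 2g.\]
If $L$ is a divisor with $L^2\geq t^2$ and $L.\Gamma\geq t$ for every curve $\Gamma\subset X$, then $K_X+L$ is $d$-very ample.
\end{thm}

One may take $L=tA$, or any sum of $t$ ample divisors. In particular:

\begin{cor}\label{cor}
Let $X$ be as above and let $A$ be ample.
\begin{enumerate}
\item If $g\leq 1$ (for instance, if $X$ is quasi-elliptic), or if $p>2g$, then $K_X+tA$ is $d$-very ample for all $d\geq 0$ and $t\geq d+3$.
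\item If $g\leq 2$, then $K_X+tA$ is base point free for $t\geq 3$.
\end{enumerate}
\end{cor}

To express sharpness, for $t\geq d+3$ let $g_d(t)$ be the least genus of a pencil on a smooth projective surface $X$, in any positive characteristic, that has an ample divisor $A$ with $K_X+tA$ not $d$-very ample.

\begin{thm}\label{exact}
Let $t\geq d+3$, and let $r$ be the least prime power with $(d+1)r\geq t$. Then
\[\frac{t(t-d-1)}{2(d+1)}\leq g_d(t)\leq (d+1)\binom r2.\]
The upper bound is an equality in each of the following cases:
\begin{enumerate}
\item $t=(d+1)r$;
\item $d=0$;
\item $d=1$ and $t\neq 5,7,11$;
\item $t$ is sufficiently large in terms of $d$.
\end{enumerate}
\end{thm}

Thus $g_0(3)=3$ and $g_1(4)=2$. The freeness part of Fujita's conjecture first fails in genus three, and the very ampleness part first fails in genus two. We do not determine $g_d(t)$ for all pairs $(d,t)$; see Remark~\ref{open}. For $d=0$ the upper bound comes from the examples of \cite{GZZ}, and we extend their construction to all $d$.

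The proof of Theorem~\ref{intro_main} starts from Reider's bundle and the inseparable cover that Shepherd-Barron attaches to it. As \cite{DCF,Chen,Zh1} do in genus one, we study this cover along the fibers. Zhang \cite{Zh1} observed that the fibers of the cover may be non-reduced, and that this affects the proof of \cite[Proposition 3.1]{Chen}. We allow for this by working on the generic fiber, and we do not use the results of \cite{Chen}. The Hodge index theorem then leaves only an extremal case in characteristic $2$ or $3$. In that case the normalized cover is a $\bP^1$-bundle, and its second Chern class gives a contradiction.

\section{Preliminaries}\label{sec2}
Throughout, $X$ is a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$. For $q=p^e$, we write $\cE^{(q)}$ for the pull-back of a vector bundle $\cE$ by the $e$-th power of the absolute Frobenius.

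\begin{defn}\label{pencil}
A \emph{pencil of genus $g$} on $X$ consists of a birational morphism $\pi:S\to X$ from a smooth projective surface, and a morphism $f:S\to C$ to a smooth projective curve with $f_*\cO_S=\cO_C$, whose fibers $F$ have arithmetic genus $g$. Its \emph{members} are the divisors $H=\pi_*F$. Its \emph{base points} are the points where $f\circ\pi^{-1}$ is undefined.
\end{defn}

We always assume, as we may, that $\pi$ is an isomorphism away from the base points. Over each base point there is an exceptional curve that dominates $C$. The class $H$ is nef and non-zero, and $H^2=0$ holds only if $S=X$. The generic fiber $G$ of $f$ is a regular, geometrically integral curve over $K=k(C)$ \cite[Corollary 7.3]{Bad}.

\begin{defn}
A rank-two bundle $\cE$ on $X$ is \emph{unstable} if there is an exact sequence
$0\to\cO_X(D_1)\to\cE\to\cI_W(D_2)\to0$, with $W$ finite, such that $D_1-D_2$ lies in the positive cone. That is, $D_1-D_2$ has positive square and positive intersection with ample divisors.
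\end{defn}

\begin{thm}[{\cite[Theorem 1]{SB}}]\label{SB}
If $\cE$ has rank two and $c_1^2(\cE)>4c_2(\cE)$, then $\cE^{(q)}$ is unstable for some $q=p^e$ with $e\geq0$.
\end{thm}

The next lemma is the standard construction behind \cite{Rei,BS}. We recall the proof, which needs no vanishing theorem.

\begin{lem}\label{serre}
If $K_X+L$ is not $d$-very ample, then there is a rank-two bundle $\cE$ with determinant $\cO_X(L)$ and a section $s$ whose zero scheme $Z$ is finite of length $z$, where $1\leq z\leq d+1$. Moreover, $K_X+L$ is not $(z-1)$-very ample.
\end{lem}
\begin{proof}
Choose $Z$ of minimal length such that $H^0(K_X+L)\to H^0((K_X+L)|_Z)$ is not surjective. By Serre duality, the injection $\Ext^1(\cO_X(L),\cO_X)\to\Ext^1(\cI_{Z'}(L),\cO_X)$ is onto for $Z'\subsetneq Z$, but not for $Z'=Z$. Take an extension $0\to\cO_X\to\cE\to\cI_Z(L)\to0$ whose class is not in the image. Then $\cE^{\vee\vee}/\cO_X=\cI_{Z'}(L)$ for some $Z'\subset Z$, and the class comes from $\Ext^1(\cI_{Z'}(L),\cO_X)$. Hence $Z'=Z$, and $\cE=\cE^{\vee\vee}$ is locally free.
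\end{proof}

\begin{lem}\label{delta}
Let $Z\subset X$ be a finite local complete intersection of length $z$, and let $E$ be an integral curve with $\cI_E\subset\cI_Z^q$. Then $p_a(E)\geq z\binom q2$.
\end{lem}
\begin{proof}
Let $P\in Z$ and $R=\cO_{X,P}$, and let $I=(s_1,s_2)$ be the ideal of $Z$ in $R$, of colength $z_P$. Let $B=\cO_{E,P}$, with normalization $\bar B$. After a general linear change of generators, $I\bar B=s_1\bar B$. We have
\[\length(\bar B/s_1\bar B)=\length(B/s_1B)\geq\length(R/(s_1,s_2^q))=qz_P.\]
Therefore
\[\length(\bar B/B)\geq\length(\bar B/I^q\bar B)-\length(R/I^q)\geq q^2z_P-\tbinom{q+1}2z_P=\tbinom q2z_P.\]
Now sum over $P$.
\end{proof}

\section{Fujita Bounds for Surfaces with a Pencil}\label{sec3}

We first record what a failure of $d$-very ampleness produces.

\begin{setup}\label{setup}
Fix a pencil of genus $g$ on $X$ and an integer $t\geq d+3$. Let $L$ satisfy $L^2\geq t^2$ and $L.\Gamma\geq t$ for all curves $\Gamma$, so that $L$ is ample. Assume that $K_X+L$ is not $d$-very ample, and take $\cE,s,Z,z$ from Lemma~\ref{serre}. Then
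\[t\geq z+2\qquad\text{and}\qquad t^2\geq(z+2)^2\geq 8z.\]
In particular $c_1^2(\cE)>4c_2(\cE)$. By Theorem~\ref{SB} there is a least $q=p^e\geq1$ such that $\cE^{(q)}$ is unstable. Let $\psi:\cE^{(q)}\to\cI_W(D_2)$ be the destabilizing quotient, with kernel $\cO_X(D_1)$.

We have $\psi(s^{(q)})\neq0$, because a section of the line bundle $\cO_X(D_1)$ cannot have a finite non-empty zero set, and $D_1\sim0$ would give $D_1-D_2\sim-qL$. Let $E\sim D_2$ be the divisor of $\psi(s^{(q)})$. If locally $s=(s_1,s_2)$ and $\psi=(\psi_1,\psi_2)$, then $E$ has the equation $\psi_1s_1^q+\psi_2s_2^q$. So $\cI_E\subset\cI_Z^q$, and $E\neq0$. The class $qL-2E$ lies in the positive cone.

Dividing $\pi^*\psi$ by its divisor of zeros gives an exact sequence on $S$,
\[0\to\cO_S(q\pi^*L-\wt E)\to\pi^*\cE^{(q)}\to\cI_{\wt W}(\wt E)\to0.\]
Here $\wt W$ is finite, $0\leq\wt E\leq\pi^*E$, $\pi_*\wt E=E$, and $\cI_{\wt E}\subset\cI_Z^q\cdot\cO_S$. Computing $c_2$ on $X$ and on $S$ gives
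\begin{equation}\label{c2}
qL.E-E^2\leq q^2z,\qquad qL.E-\wt E^2\leq q^2z.
\end{equation}
We put
\[m=L.E,\qquad n=L.H,\qquad b=\frac{\wt E.F}{q},\qquad \beta=\frac{tb}{n},\qquad \eps=n-2b=\frac nt(t-2\beta).\]
Then $m,n\geq t$ and $b\geq0$. Also $\eps>0$, since $q\eps\geq(qL-2E).H>0$.
\end{setup}

This notation is in force until the end of the section.

\begin{lem}\label{hodge}
We have $q>1$ and $t\leq qz$. Moreover,
\begin{equation}\label{H1}
\beta^2+\frac{m}{t}\cdot\frac{t-2\beta}{q}\leq z.
\end{equation}
In particular $\beta^2<z$, and
\begin{equation}\label{H2}
q\eps\geq\frac{mn}{t^2}\cdot\frac{(t-2\beta)^2}{z-\beta^2}\geq\frac{mn}{t^2}\left(\frac{t^2}{z}-4\right).
\end{equation}
\end{lem}
\begin{proof}
The function $x\mapsto qx-x^2/L^2$ increases for $x\leq qL^2/2$, and $t\leq m<qL^2/2$. The Hodge index theorem and \eqref{c2} give
\[qt-1\leq qt-t^2/L^2\leq qm-m^2/L^2\leq qm-E^2\leq q^2z.\]
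So $t\leq qz+1/q$. Since $t\geq z+2$, we get $q>1$, and then $t\leq qz$.

The class $\frac1q\wt E-\frac bn\pi^*L$ is orthogonal to $F$, so its square is at most zero. Hence
\[z\geq\frac mq-\frac{\wt E^2}{q^2}\geq\frac mq\left(1-\frac{2b}n\right)+\frac{b^2}{n^2}L^2,\]
which implies \eqref{H1}. The first inequality of \eqref{H2} is a rearrangement of \eqref{H1}. The second follows from the identity
\begin{equation}\label{identity}
\frac{(t-2\beta)^2}{z-\beta^2}=\frac{t^2}z-4+\frac{(t\beta-2z)^2}{z(z-\beta^2)}.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{member}
If $m<2t$ and $n<2t$, then $E$ and all members of the pencil are integral. If in addition $b<1$, then $E$ is a member.
\end{lem}
\begin{proof}
The first assertion holds because every curve has $L$-degree at least $t$. Let $P\in Z$. If $P$ is a base point, then $\wt E$ contains a horizontal exceptional curve with multiplicity at least $q$, so $b\geq1$. Suppose that $P$ is not a base point and $E$ is not a member. Then the strict transform of $E$ is horizontal and has multiplicity at least $q$ at $P$. Intersecting with the fiber through $P$ again gives $b\geq1$.
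\end{proof}

Next we bound $\eps$ from above. We use the cover and the canonical bundle formula of \cite{SB}, restricted to the generic fiber. For $g=1$, compare \cite[Section 4]{Zh1}.

\begin{prop}\label{genus}
We have $(q-1)\eps\leq2g$. If $(q-1)\eps>2g-2$, then $b$ is an integer, and
\[2g=(q-1)\eps+2-2h/q\]
for some positive divisor $h$ of $q$.
\end{prop}
\begin{proof}
On the bundle $\bP(\cE|_G)$ of rank-one quotients, let $Y$ be the zero scheme of the composite
\[\cO(q\pi^*L-\wt E)\to\cE^{(q)}\to\cO_{\bP}(q).\]
Since $\wt W$ does not meet $G$, the divisor $Y$ has local equations $a_1U_1^q+a_2U_2^q$, where $U_1,U_2$ are fiber coordinates and $a_1,a_2$ have no common zero. So $\rho:Y\to G$ is finite and flat of degree $q$, and is a universal homeomorphism.

We claim that $Y$ is integral. We may assume $a_1\neq0$, and it suffices to show that $a_2/a_1$ is not a $p$-th power in $k(X)$. If it were, then $\ker\psi$ would generically be the Frobenius pull-back of a saturated invertible subsheaf $\cO_X(D_0)\subset\cE^{(q/p)}$. Frobenius is flat, so this pull-back is saturated and $pD_0\sim qL-E$. Then $D_0$ would destabilize $\cE^{(q/p)}$, contrary to the choice of $q$.

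By construction $\cO_Y(q)\cong\rho^*\cO_G(\wt E)$, so $\deg_K\cO_Y(1)=qb$. Adjunction gives
\[\omega_Y\cong\rho^*\bigl(\omega_G(\wt E-(q-1)\pi^*L)\bigr)\otimes\cO_Y(q-2).\]
Taking degrees over $K$, we obtain
\begin{equation}\label{chi}
-2\chi(\cO_Y)=q\bigl(2g-2-(q-1)\eps\bigr).
\end{equation}
Let $K'=H^0(Y,\cO_Y)$ and $h=[K':K]$. As $G$ is geometrically integral, $k(X)\otimes_KK'$ is a subfield of the function field of $Y$. Hence $h$ divides $q$. So $\chi(\cO_Y)\leq h\leq q$, and $(q-1)\eps\leq 2g$.

Suppose that $(q-1)\eps>2g-2$, that is, $\chi(\cO_Y)>0$. Since $H^1(\cO_Y)$ is a vector space over $K'$, it vanishes. Thus $\chi(\cO_Y)=h$, which is the stated formula. The integral curve $(Y_{\bar K})_{\rm red}$ also has $H^1(\cO)=0$, so it is rational. By L\"uroth's theorem the normalization of $G_{\bar K}$ is $\bP^1$. On it $\cE$ splits as $\cO(e_1)\oplus\cO(e_2)$, with $e_1\geq e_2$ and $e_1+e_2=n$. The bundle $\cO(qe_1)\oplus\cO(qe_2)$ surjects onto a line bundle of degree $qb<qn/2\leq qe_1$. Therefore $b=e_2$.
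\end{proof}

The following global estimate handles the case of equality.

\begin{prop}\label{ruled}
Assume that $S=X$, that all fibers of $f$ are integral, that $q=p\leq3$, and that $(p-1)\eps=2g$. Then
\[L^2-4z<\frac{\eps(\eps+2)}{n^2}L^2.\]
\end{prop}
\begin{proof}
We keep the notation of the previous proof. By \eqref{chi}, $h=p$ and $H^1(\cO_Y)=0$. So $K'/K$ is purely inseparable of degree $p$, and $Y$ has function field $k(X)\otimes_KK'$. Thus $Y$ is geometrically integral of arithmetic genus zero over $K'$, hence smooth.

Let $\rho:V\to X$ be the normalization of $X$ in this field, and let $C'$ be the normalization of $C$ in $K'$. The induced map $f':V\to C'$ has generic fiber $Y$. Corresponding closed fibers satisfy $\rho^*F=pF'$, so $\rho_*F'=F$. Hence $F'$ is irreducible and generically reduced. It is a Cartier divisor on a normal surface, so it is integral. Its arithmetic genus is zero, so $F'\cong\bP^1$. Therefore $V$ is a $\bP^1$-bundle over $C'$.

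The closed fibers of $\rho$ are local complete intersections of length $p\leq3$, so they have embedding dimension one. The sheaf $\Omega_{V/X}$ is thus locally cyclic, and it has generic rank one. So $\Omega_{V/X}\cong\cO_V(M)$ for a divisor $M$.

Put $D=L-\frac2pE$, so that $D^2\geq L^2-4z$ by \eqref{c2}. The equation of $Y$ defines a surface in $\bP(\cE)$ that is finite and flat over $X\setminus W$. This gives a morphism $\iota:V\setminus\rho^{-1}(W)\to\bP(\cE)$ with $\iota^*\cO(p)\cong\rho^*\cO_X(E)$. The line bundle
\[\iota^*\Omega_{\bP(\cE)/X}\cong\rho^*\cO_X(L)\otimes\iota^*\cO(-2)\]
extends to $V$ with numerical class $\rho^*D$. Its natural map to $\Omega_{V/X}$ is an isomorphism along $Y$. Hence $M\equiv\rho^*D+cF'$ with $c\geq0$, and
\[M.F'=\eps,\qquad M^2\geq pD^2\geq p(L^2-4z).\]

Let $T=-\frac12K_{V/C'}$ and $\gamma=\deg K_{C'}$. Then $T^2=0$, $T.F'=1$ and $c_2(V)=-2\gamma$. Write
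\[M\equiv\eps T+\mu F',\qquad \rho^*L\equiv nT+\lambda F',\qquad\text{so that}\quad 2n\lambda=pL^2.\]
Since $\cO_V(M)$ is a quotient of $\Omega_V$,
\[-2\gamma=M.(K_V-M)=\eps\gamma-2(\eps+1)\mu,\qquad\text{that is,}\qquad \gamma=\frac{2(\eps+1)}{\eps+2}\mu.\]
The map $f'^*\Omega_{C'}\to\Omega_{V/X}$ is non-zero, because $K'$ generates $k(V)$ over $k(X)$. Therefore
\[M-\gamma F'\equiv\eps\left(T-\frac{\mu}{\eps+2}F'\right)\]
is the class of a non-zero effective divisor. Intersecting with the ample divisor $\rho^*L$ gives $\mu<(\eps+2)\lambda/n$. We conclude that
\[p(L^2-4z)\leq M^2=2\eps\mu<\frac{\eps(\eps+2)}{n^2}\,pL^2.\qedhere\]
\end{proof}

\begin{thm}\label{main}
Let $X$ have a pencil of genus $g$. Let $d\geq0$ and $t\geq d+3$ be integers satisfying one of the conditions
\[\textup{(a)}\ \ t(t-d-1)>2g(d+1),\qquad\quad\textup{(b)}\ \ (p-1)\bigl(t-2\sqrt{d+1}\bigr)\geq2g.\]
If $L^2\geq t^2$ and $L.\Gamma\geq t$ for every curve $\Gamma$, then $K_X+L$ is $d$-very ample.
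\end{thm}
\begin{proof}
Suppose not, so that Setup~\ref{setup} applies.

\step{1}{Condition (b).} By Lemma~\ref{hodge},
\begin{equation}\label{lower}
\eps\geq t-2\beta>t-2\sqrt z\geq1.
\end{equation}
Since $q\geq p$, Proposition~\ref{genus} gives $2g>(p-1)(t-2\sqrt{d+1})$. So (b) fails, and (a) holds. As $z\leq d+1$ and $t\leq qz$, we have
\begin{equation}\label{theta}
(q-1)\eps\leq2g<\theta\leq(q-1)t,\qquad\text{where }\theta=\frac{t^2}z-t.
\end{equation}

\step{2}{$E$ and all members are integral.} By \eqref{theta}, $\eps<t$. Hence $b>0$ and $q\eps<\theta+t=t^2/z$. On the other hand, \eqref{H2} and $t^2\geq8z$ give $q\eps\geq mn/(2z)$. So $mn<2t^2$. Thus $m<2t$ and $n<2t$, and Lemma~\ref{member} applies.

\step{3}{$b\geq1$.} Suppose that $0<b<1$. Then $E$ is a member, and $n=\eps+2b<t+2$. Therefore
\[0<qb\leq E.H=H^2\leq\frac{n^2}{L^2}\leq\frac{(t+1)^2}{t^2}<2,\]
so $qb=1$. By \eqref{theta},
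\[(q-1)\eps\geq(q-1)(t-2/q)>(q-1)t-2>2g-2.\]
Proposition~\ref{genus} now says that $b$ is an integer, a contradiction.

\step{4}{$b=1$ and $(q-1)\eps>2g-2$.} If $g\geq2$, then $\theta>4$, and \eqref{H2} gives
\[2g\geq(q-1)\eps=q\eps-n+2b\geq\frac nt(\theta-4)+2b>2g-4+2b\geq2g-2.\]
So $b<2$, and $b$ is an integer by Proposition~\ref{genus}. Thus $b=1$.

If $g\leq1$, then $(q-1)\eps>0\geq2g-2$, so $b$ and $\eps$ are integers. From \eqref{lower} and $(q-1)\eps\leq2$ we get $q=\eps=2$ and $\beta\geq(t-2)/2\geq1/2$. The function $\beta^2-\beta$ is strictly increasing in this range, so \eqref{H1} yields
\[t-2\geq z\geq\beta^2-\beta+\frac t2\geq\frac{(t-2)^2}4+1=t-2+\frac{(t-4)^2}4.\]
Hence $t=4$ and $\beta=1$. Then $\eps=2$ gives $n=4$ and $b=1$.

\step{5}{$n=t$.} We now have $\beta=t/n$ and $n=\eps+2\in\{t,t+1\}$. Put $j=qz-t\geq0$, so that $\theta=(q-1)t-tj/z$. The formula of Proposition~\ref{genus} together with $2g<\theta$, and the inequality \eqref{H1}, give respectively
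\begin{equation}\label{j}
\frac{tj}z+2-\frac{2h}q<(q-1)(t-\eps)\qquad\text{and}\qquad j\geq\beta(q\beta-2).
\end{equation}
Suppose that $n=t+1$. Then $\eps=t-1$ and $tj<(q-1)z$. If $j\geq1$, then $tj\geq t+j-1=qz-1\geq(q-1)z$. So $j=0$. The second inequality in \eqref{j} becomes $qt\leq2(t+1)$, whence $q=2$ and $t=2z$. Now \eqref{theta} reads $2z-1\leq2g<2z$, which is absurd.

\step{6}{The extremal case.} So $n=t$, $\beta=1$ and $\eps=t-2$. Also $z\geq2$, since $\beta^2<z$. By \eqref{j}, $tj<2(q-1)z=2(t+j-z)$, that is,
\[(t-2)(j-2)<4-2z\leq0.\]
Thus $q-2\leq j\leq1$, and $q=p\leq3$.

The number $2h/q=(q-1)\eps+2-2g$ is an integer. So either $h=q$, or $q=2$ and $h=1$. In the second case $2g=t-1$, while \eqref{j} gives $tj<z$, so that $j=0$ and $t=2z$ is even. This is impossible. Hence $h=q$ and
\[2g=(p-1)\eps=(p-1)(t-2).\]
If $p=2$, then $t$ is even, so $j=0$ and $t=2z$. If $p=3$, then $t=3z-1$. In both cases $t\geq2z$.

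\step{7}{Conclusion.} If $H^2>0$, then $t^2\leq L^2H^2\leq n^2=t^2$, so $L\equiv tH$ by the Hodge index theorem. Then $m=tE.H\geq tqb\geq2t$, contrary to Step 2. Therefore $H^2=0$ and $S=X$. Proposition~\ref{ruled} now gives
\[L^2-4z<\frac{t-2}tL^2\leq L^2-2t.\]
So $t<2z$, which contradicts Step 6.
\end{proof}

Corollary~\ref{cor} follows at once. For $t\geq d+3$, condition (a) holds if $g\leq1$, or if $g=2$ and $d=0$. Condition (b) holds if $p>2g$.

\section{Sharpness}\label{sec4}
The surfaces below are of the type introduced by Raynaud \cite{Ray}. The base curve and its change of coordinates come from \cite{Muk} and \cite[Section 2]{GZZ}. For $z=1$ the next proposition is due to Gu, Zhang and Zhang \cite[Theorem 3.1]{GZZ}; another proof is in \cite{Zh2}. We treat all $z$ by a residue computation.

\begin{prop}\label{example}
Let $q>1$ be a power of $p$, let $z\geq1$, and let $1\leq t\leq qz$. There is a smooth projective surface $X$ over $k$, with a fibration of genus $z\binom q2$ and an ample divisor $A$, such that $K_X+tA$ is not $(z-1)$-very ample.
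\end{prop}
\begin{proof}
Put $l=qz+1$, $Q=2ql$ and $N=2(Q-3)$, so that $qlN=Q(Q-3)$.

\step{1}{The base curve.} Let $C\subset\bP^2$ be the closure of the affine curve $U:v^Q-v=u^{Q-1}$. The function $u$ is \'etale on $U$, with $Q$ simple zeros $P_1,\dots,P_Q$. There is a single point $\infty$ at infinity. In the coordinates $\tau=v/u$ and $\eta=1/u$, the curve is $\tau^Q-\tau\eta^{Q-1}=\eta$. So $C$ is smooth, $\tau$ is a local parameter at $\infty$, and $\ord_\infty\eta=Q$. Dividing this equation by $\eta\tau^Q$ gives
\[u=\tau^{-Q}+\tau^{qlN}u',\qquad\text{where }u'=\tau(\eta/\tau^Q)^{Q-2}.\]
The function $u'$ is a local parameter at $\infty$, and $du=\tau^{qlN}du'$. Choose an affine neighborhood $U'$ of $\infty$ on which $u'$ is \'etale and $\tau$ is regular with no other zero.

\step{2}{The surface.} Let $(x:y:w)$ be coordinates on the weighted projective plane $\bP(l,q,1)$. Glue the two families
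\[x^q=y^l+uw^{ql}\ \text{ over }U,\qquad x'^q=y'^l+u'w^{ql}\ \text{ over }U'\]
by $x=\tau^{-2l}w^l+\tau^{lN}x'$ and $y=\tau^{qN}y'$. We obtain a proper morphism $f:X\to C$. On the locus $w=1$, the pairs $(x,y)$ and $(x',y')$ are \'etale coordinates on $X$. Near $w=0$, use the coordinates $\xi=wy^z/x$ and $\zeta=x^q/y^l$. The equation over $U$ becomes $\zeta=1+u\xi^{ql}\zeta^l$, and similarly over $U'$. So $\xi=0$ defines a section $\sigma$ along which $f$ is smooth. Thus $X$ is a smooth proper surface, hence projective.

Every fiber is an integral rational curve with one singular point, of type $x^q=y^l$. Its arithmetic genus is $(q-1)(l-1)/2=z\binom q2$.

From now on we set $w=1$. Then $y=\xi^{-q}\zeta^{-1}$ and $x=\xi^{-l}\zeta^{-z}$ have poles of orders $q$ and $l$ along $\sigma$. Write $F_P$ for the fiber over $P\in C$. We have $\dv(y)=\Sigma+qNF_\infty-q\sigma$, with $\Sigma$ disjoint from $\sigma$, so $\sigma^2=N>0$. By the Nakai criterion, $\sigma+f^*\mathfrak a$ is ample whenever $\deg\mathfrak a>0$. Since $l\equiv1\pmod p$, the form $\omega=dx\wedge dy$ satisfies
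\[\omega=y^{1-l}du\wedge dx=\tau^{(l+q)N}dx'\wedge dy'.\]
It follows that
\[\dv(\omega)=(ql-q-l-1)\sigma+(l+q)NF_\infty.\]

\step{3}{The sections.} Put $c=Q-1+t$. Then $c\leq N$, because $Q\geq4t+4$. Since $\operatorname{Pic}^0(C)$ is divisible, there is a divisor $\mathfrak a$ of degree one with
\[t\mathfrak a\sim c\infty-P_2-\dots-P_Q.\]
Let $A=\sigma+f^*\mathfrak a$. The sections of $K_X+tA$ are the forms $\varphi\omega$ with
\[\dv(\varphi\omega)+t\sigma+cF_\infty-F_{P_2}-\dots-F_{P_Q}\geq0.\]
Such a function $\varphi$ has a unique expansion
\[\varphi=\sum_{i\geq0}\sum_{j=0}^{q-1}a_{ij}y^ix^j,\qquad a_{ij}\in\cO_C(U),\]
and every $a_{ij}$ vanishes at $P_2,\dots,P_Q$. The pole orders $qi+lj$ along $\sigma$ are pairwise distinct. So $a_{ij}\neq0$ implies
\[qi+lj\leq ql-q-l-1+t\leq ql-q-2.\]
For $i=z-1$ this forces $j\leq q-2$.

\step{4}{The residue.} The function $\tau^{c+(l+q)N}\varphi$ has no pole along $F_\infty$. So its coefficients in the basis $y'^ix'^j$, with $j<q$, are regular at $\infty$. Collecting the terms with $i=z-1$, we see that
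\[\tau^{c+(2l-1)N}\sum_{j=0}^{q-2}a_{z-1,j}\bigl(\tau^{-2l}+\tau^{lN}x'\bigr)^j\]
is a polynomial in $x'$ of degree at most $q-2$ with coefficients in $\cO_{C,\infty}$. Put $a=a_{z-1,0}$. Evaluating this polynomial at $x'=-\tau^{-2l-lN}$ gives
\[\ord_\infty a\geq-c-(2l-1)N-(q-2)(2l+lN).\]
Since $\ord_\infty(du/u)=qlN+2ql$, we get
\[\ord_\infty(a\,du/u)\geq N-c+4l>0.\]
The form $a\,du/u$ is also regular on $U\setminus\{P_1\}$. By the residue theorem, $a(P_1)=0$.

Let $Z\subset F_{P_1}$ be defined by $x=y^z=0$, so that $\cO_Z=k[y]/(y^z)$. We have shown that the coefficient of $y^{z-1}$ in $\varphi|_Z$ always vanishes. So restriction to $Z$ is not surjective.
\end{proof}

Taking $z=d+1$ and $t=qz$ gives $t(t-d-1)=2g(d+1)$. Hence the strict inequality in Theorem~\ref{main}(a) cannot be weakened, for any $p$ and $d$.

\begin{proof}[Proof of Theorem~\ref{exact}]
The lower bound follows from Theorem~\ref{main}. The upper bound is Proposition~\ref{example} with $q=r$ and $z=d+1$. The two agree in case (1).

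In the other cases we have $t\geq2(d+1)$. Suppose that $X$ has a pencil of genus $g$ and that $K_X+tA$ is not $d$-very ample. We claim that
\begin{equation}\label{tri}
\begin{gathered}
g\geq(d+1)\binom r2,\qquad\text{or}\qquad g\geq\left(1-\frac1r\right)\left(\frac{t^2}{d+1}-4\right),\\
\text{or}\qquad d\geq1\ \text{ and }\ 2gd\geq(t-2)(t-2-d).
\end{gathered}
\end{equation}
Apply Setup~\ref{setup} to $L=tA$. If $z\leq d$, then $K_X+L$ is not $(d-1)$-very ample. Theorem~\ref{main} then gives $2gd\geq t(t-d)$, so the third alternative holds. We may therefore assume $z=d+1$, and then $q\geq r$ by Lemma~\ref{hodge}.

If $mn\geq2t^2$, then \eqref{H2} and Proposition~\ref{genus} give the second alternative. Otherwise $m=n=t$, because both are multiples of $t$. In particular $\beta=b$.

Suppose that $b\geq1$. Then $d\geq1$, since $b^2<z$. By \eqref{identity}, the function $(t-2\beta)^2/(z-\beta^2)$ increases for $2z/t\leq\beta<\sqrt z$, and $2z/t\leq1$. So \eqref{H2} gives $q\eps\geq(t-2)^2/d$. As $\eps\leq t-2$ and $2g\geq q\eps-\eps$, the third alternative holds.

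Suppose that $b<1$. By Lemma~\ref{member}, $E$ is an integral member of the pencil. Since $A.H=1$, we have $H^2\leq1$. So a general member is smooth at any base point, and is therefore isomorphic to the corresponding fiber of $f$. Hence $g=p_a(H)=p_a(E)$, and Lemma~\ref{delta} gives the first alternative. This proves \eqref{tri}.

Consequently $g_d(t)=(d+1)\binom r2$ as soon as $t\geq 2(d+1)$ and
\begin{equation}\label{suff}
(d+1)^2r^2\leq2t^2-8(d+1),\qquad d(d+1)r(r-1)\leq(t-2)(t-2-d).
\end{equation}
For fixed $d$, the prime number theorem gives $(d+1)r/t\to1$ as $t\to\infty$. This proves (4).

By \cite{Nag}, there is a prime between $x$ and $6x/5$ for every $x\geq25$. For $d=0$, condition \eqref{suff} reduces to $r^2\leq2t^2-8$. This follows from \cite{Nag} for $t\geq25$. For $3\leq t<25$ it is checked from the list of prime powers
\[2,\ 3,\ 4,\ 5,\ 7,\ 8,\ 9,\ 11,\ 13,\ 16,\ 17,\ 19,\ 23,\ 25.\]
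This proves (2). For $d=1$, condition \eqref{suff} reads $2r^2\leq t^2-8$ and $2r(r-1)\leq(t-2)(t-3)$. These follow from \cite{Nag} for $t\geq50$, and from the same list for $6\leq t<50$ with $t\neq7,11$. The value $t=4$ falls under case (1). This proves (3).
\end{proof}

\begin{rmk}\label{open}
For the three excluded values in Theorem~\ref{exact}(3), the bounds of that theorem and \eqref{tri} give
\[4\leq g_1(5)\leq6,\qquad 10\leq g_1(7)\leq12,\qquad 36\leq g_1(11)\leq42.\]
We do not know the exact values. For each $d\geq2$, the argument likewise leaves finitely many values of $t$ undecided.
\end{rmk}

\end{document}
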